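\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\inte}{\operatorname{int}}

\title[A short proof of the splitting formulas]{A short proof of the splitting formulas\\ for the LMO invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Massuyeau proved that the Le--Murakami--Ohtsuki invariant of rational homology $3$-spheres satisfies Lescop's ``splitting formulas'' for Lagrangian-preserving surgeries. His proof relies on the LMO functor and on Milnor invariants in rational homology $3$-spheres. We give a short proof that uses neither. In a suitable surgery presentation, all the terms of the formula are Gaussian integrals with the same covariance, and the leading term is identified with triple-cup products by a parity argument. The generalized splitting formulas for Lagrangian cobordisms follow as well.
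\end{abstract}

\maketitle

\section{Introduction}

Call a closed oriented $3$-manifold $S$ a \emph{$\Q$-homology $3$-sphere} if $H_*(S;\Q)\simeq H_*(S^3;\Q)$. The invariant of Le, Murakami \& Ohtsuki assigns to such a manifold a series $Z(S)$ of trivalent graphs. We take the normalization written $\hat\Omega(S)$ in \cite{LMO}, which equals the Aarhus integral \cite{BGRT1,BGRT2,BGRT3}. Massuyeau \cite{Mas} computed the leading terms of the variations of $Z$ under ``Lagrangian-preserving surgeries''. Our purpose is to give a short proof of his theorem, and we begin with its statement. Homology has rational coefficients unless otherwise indicated.

Let $C'$ be a \emph{$\Q$-homology handlebody}, that is, a compact oriented $3$-manifold with the homology of a handlebody. The map $H_1(\partial C')\to H_1(C')$ is onto, and its kernel is a Lagrangian subspace, called the \emph{Lagrangian} of $C'$. Two such manifolds with the same boundary and the same Lagrangian form a \emph{$\Q$-LP pair} $\sC=(C',C'')$. Its \emph{total manifold} $C:=(-C')\cup_\partial C''$ satisfies $H_1(C)=H_1(C')$. When $C'$ lies in a $3$-manifold $M$, the \emph{$\Q$-LP surgery} along $\sC$ substitutes $C''$ for $C'$, and its result is written $M_\sC$. For every closed oriented $3$-manifold $N$, we view the triple-cup product form on $H^1(N)$ as a trivector $\mu(N)\in\Lambda^3H_1(N)$.

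Given a vector space $V$, let $\A(V)$ be the space of formal series of \emph{Jacobi diagrams} colored by $V$. These are uni-trivalent graphs with a cyclic order at each trivalent vertex and an element of $V$ at each univalent vertex (or \emph{leg}), subject to the AS, IHX and multilinearity relations \cite{BN}. The product is disjoint union. The \emph{i-degree} counts trivalent vertices, and $O(n)$ stands for any series of diagrams of i-degree at least $n$. We identify $u\wedge v\wedge w$ with the \emph{tripod} whose legs are colored $u,v,w$ in this cyclic order. For a symmetric bilinear form $\ell$ on $V$, set
$$
\Gamma_\ell(D):=\left(\begin{array}{c}\text{sum of all ways of gluing some legs of $D$ in pairs,}\\ \text{a pair with colors $v,w$ contributing the factor $\ell(v,w)$}\end{array}\right),
$$
and let $\langle D\rangle_\ell$ be the part of this sum in which all legs are glued. Our pairs are unordered; counting them in both orders gives the ``gluing with $\ell/2$'' of \cite{Mas}.

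Now let $\sC=(\sC_1,\dots,\sC_r)$ be a family of $\Q$-LP pairs with $C'_1,\dots,C'_r$ disjointly embedded in a $\Q$-homology $3$-sphere $S$. Put $V:=\bigoplus_i H_1(C'_i)$ and
$$
\mu(\sC):=\mu(C_1)\cdots\mu(C_r)\in\A(V).
$$
Let $\ell_S(\sC)$ be the form on $V$ given by the linking number in $S$ on $H_1(C'_i)\times H_1(C'_j)$ for $i\neq j$, and by zero for $i=j$. The values for $i=j$ are in fact immaterial, since gluing two legs of the same tripod gives zero by AS.

\begin{maintheorem}[Massuyeau]
For $I\subset\{1,\dots,r\}$, let $S_{\sC_I}$ be the result of the surgeries along all the $\sC_i$ with $i\in I$. Then
\begin{equation}\label{eq:main}
\sum_{I\subset\{1,\dots,r\}}(-1)^{|I|}\,Z(S_{\sC_I})=\big\langle\mu(\sC)\big\rangle_{\ell_S(\sC)}+O(r+1).
\end{equation}
In particular, the left-hand side is $O(r+1)$ when $r$ is odd.
\end{maintheorem}

These formulas were discovered by Lescop for the Kontsevich--Kuperberg--Thurston invariant \cite{Les}. To our knowledge, the only proof for $Z$ is that of \cite{Mas}, which Moussard later adapted to the Kricker invariant \cite{Mou}. It has two parts. First, the alternating sum is factored into $r$ differences by means of the LMO functor of Cheptea, Habiro \& Massuyeau \cite{CHM}. Second, the leading term of each difference is identified with a triple-cup product. For this, Milnor's triple linking numbers are extended to $\Q$-homology $3$-spheres and compared with the Kontsevich--LMO invariant, in the spirit of \cite{HM}. The comparison is reduced to algebraically-split links in $S^3$ by cabling and by tubing Seifert surfaces.

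We keep the idea of factoring the alternating sum, which goes back to the universality proofs in \cite{Le,BGRT2}, but we replace the tools of both parts by elementary observations.
\begin{enumerate}
\item The $2^r$ manifolds $S_{\sC_I}$ are obtained by surgery on links that differ only inside $r$ small $\Q$-homology cubes and have \emph{the same linking matrix} (Lemma \ref{lem:presentation}). For a fixed linking matrix, Gaussian integration is linear. So the alternating sum can be taken before integrating, and no gluing theorem for cobordisms is needed.
\item The ``Y'' part of the Kontsevich integral gives the triple-cup products for \emph{every} surgery link, algebraically-split or not (Lemma \ref{lem:Y}). Indeed, the discrepancy between the two depends only on the linking matrix. Reversing all components preserves that matrix and negates the discrepancy, which is therefore zero. This dispenses with Milnor invariants and with the reduction to algebraically-split links.
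\end{enumerate}

In \S\ref{sec:review} we recall the definition of $Z$ and its basic properties. Apart from these, we use three classical results: the Lickorish--Wallace theorem, the realization of symplectic matrices by surface homeomorphisms, and the classification of string links up to Borromean moves. No result of \cite{Mas} is assumed. In \S\ref{sec:general} we state \eqref{eq:main} in the presence of a tangle, which costs nothing, and \S\ref{sec:proof} contains the proof. The two appendices are not needed for \eqref{eq:main}. Appendix \ref{app:sign} checks a sign, and Appendix \ref{app:functor} deduces Massuyeau's generalized formulas for the LMO functor.

\medskip
\noindent\emph{Conventions.} Boundaries are oriented with the outward normal first. A \emph{$\Q$-homology cube} $B$ is a compact oriented $3$-manifold with the homology of a point, whose boundary is identified with that of the standard cube $[-1,1]^3$. Capping it off gives a $\Q$-homology $3$-sphere $\hat B$. Tangles are framed and oriented, with parenthesized endpoints on the top and bottom faces. We write $\tau\circ\tau'$ for $\tau'$ stacked above $\tau$, and $\tau\otimes\tau'$ for juxtaposition. The same letter denotes a tangle and its set of components, and $m_a$ is the oriented meridian of a component $a$.

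\section{Review of the Kontsevich--LMO invariant}\label{sec:review}

The material in this section is standard. See \cite{LM,Oht} for the Kontsevich integral, and \cite{BGRT2} or \cite[\S3]{CHM} for its extension to $\Q$-homology cubes.

\subsection{The Kontsevich integral}

We cut each closed component of a tangle $\tau$ at a base point, so that the underlying $1$-manifold consists of arcs. (If a closed component is created by composition, its base point is marked beforehand in one of the factors.) The Poincar\'e--Birkhoff--Witt isomorphism, which averages over the orders of the legs on each arc, identifies the space of Jacobi diagrams on these arcs with $\A(\Q^\tau)$. We always make this identification. By the STU relation, exchanging two adjacent legs costs a diagram with one more trivalent vertex. Hence the stacking of diagrams satisfies
\begin{equation}\label{eq:PBW}
x\circ x'=x\,x'+O(m+n+1)\qquad\text{if } x=O(m)\text{ and }x'=O(n),
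\end{equation}
where, on the right, each color is replaced by the component of the composite that contains it. A symmetric matrix $A$ indexed by colors is identified with the sum of the \emph{struts} (single edges) with ends $a,b$, weighted by $A_{ab}$.

The Kontsevich integral $Z(\tau)\in\A(\Q^\tau)$ of a tangle in the standard cube is computed by slicing $\tau$ into elementary pieces. We use the following properties.
\begin{enumerate}
\item[(Z1)] $Z$ is multiplicative for $\circ$ and $\otimes$.
\item[(Z2)] $Z(\tau)=e^{A/2}P$, where $A$ is the linking matrix of $\tau$ and $P=1+O(1)$ has no strut component. Thus $P=1+y(\tau)+O(2)$ for some $y(\tau)\in\Lambda^3\Q^\tau$, which we call the \emph{``Y'' part}.
\item[(Z3)] Reversing a component $a$ changes the color $a$ to $-a$.
\item[(Z4)] A crossing, or a unit change of framing, contributes the exponential of $\pm\frac12$ times a chord. The values of cups and caps, and the value $\nu$ of the unknot, are $1+O(2)$.
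\end{enumerate}

\subsection{Gaussian integration and surgery}\label{subsec:surgery}

Consider a series $e^{A/2}P$ with set of colors $L\sqcup\tau$, where $P$ has no strut and the block $A_{LL}$ is invertible. Its \emph{Gaussian integral} along $L$ is obtained by deleting the factor $e^{A_{LL}/2}$ and gluing all remaining $L$-colored legs in pairs with the form $q:=-A_{LL}^{-1}$. Each of these legs belongs either to $P$ or to a strut with other end in $\tau$, so that
\begin{equation}\label{eq:Gauss}
\int e^{A/2}P\,dL=e^{A'/2}\;\rho\,\Gamma_{q}(P).
\end{equation}
Here $A':=A_{\tau\tau}+A_{\tau L}\,q\,A_{L\tau}$, and $\rho$ changes each color $l\in L$ to $\sum_{a\in\tau}(qA_{L\tau})_{la}\,a$. For fixed $A$, this operation is \emph{linear in $P$ and preserves the i-degree}.

Suppose that surgery on a link $L\subset B\setminus\tau$ turns a $\Q$-homology cube $B$ into a $\Q$-homology cube $B_L$. The \emph{Kontsevich--LMO invariant} satisfies
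\begin{equation}\label{eq:surgery}
Z(B_L,\tau)=U_+^{-\sigma_+}U_-^{-\sigma_-}\int Z(B,L^\nu\cup\tau)\,dL.
\end{equation}
The superscript $\nu$ means that $\nu$ is inserted on each component of $L$, the $U_\pm=1+O(2)$ are constants without legs, and $\sigma_\pm$ count the positive and negative eigenvalues of the linking matrix of $L$.

For $B$ the standard cube, \eqref{eq:surgery} is the definition. If $\tau$ has no closed component, the result depends only on $(B_L,\tau)$; for the independence of base points, see \cite[Proposition 2.2]{BL}. For empty $\tau$ it is the LMO invariant of the capped-off manifold. The formula for arbitrary $B$ follows, because a Gaussian integral can be computed first along an invertible block and then along the other colors \cite[Proposition 2.13]{BGRT2}, the numbers $\sigma_\pm$ adding up in the process. Property (Z1) extends to $\Q$-homology cubes, since surgery links in different cubes are unlinked and so are integrated separately. By \eqref{eq:Gauss}, so does (Z2), which defines $y(B,\tau)$.

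A \emph{bottom-top tangle} $\tau\subset B$ consists of arcs, each joining the two points of a parenthesized pair $(+-)$ on the top or bottom face. It is a \emph{top tangle} if all endpoints are on top. Closing each arc outside $B$ gives a link $\hat\tau\subset\hat B$, with which all linking numbers involving $\tau$ are computed. The meridians identify $H_1(B\setminus\tau)$ with $\Q^\tau$. For such a tangle, the usual formula
$$
\Lk_{B_L}(K,K')=\Lk_B(K,K')+\Lk_B(K,L)\,q\,\Lk_B(L,K')
$$
gives the meaning of the terms of \eqref{eq:Gauss} in the situation of \eqref{eq:surgery}:
\begin{equation}\label{eq:meaning}
A'=\Lk_{B_L}(\tau),\qquad q_{ll'}=\Lk_{B_L}(m_l,m_{l'}),\qquad \rho(l)=[m_l]\in H_1(B_L\setminus\tau).
\end{equation}

\section{Splitting formulas for the Kontsevich--LMO invariant}\label{sec:general}

\subsection{Homology and $\Q$-LP surgery}

The next lemma is well known. The argument for cup products is the one used in \cite{Mas03,Mas}.

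\begin{lemma}\label{lem:homology}
Let $\sC=(C',C'')$ be a $\Q$-LP pair with $C'$ in a closed connected oriented $3$-manifold $N$, and let $E:=N\setminus\inte(C')$.
\begin{enumerate}
\item There is an isomorphism $H_1(N)\simeq H_1(N_\sC)$ preserving the classes of cycles in $E$. Under it, $\mu(N_\sC)-\mu(N)$ is the image of $\mu(C)$ by $H_1(C')\to H_1(N)$.
\item If $N$ is a $\Q$-homology $3$-sphere, then so is $N_\sC$, and knots in $E$ have the same linking numbers in $N$ and in $N_\sC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Glue $E$, $C'$ and $C''$ along their common boundary to get a space $W$. By Mayer--Vietoris, each of $H_1(N)$, $H_1(N_\sC)$ and $H_1(W)$ is the quotient of $H_1(E)$ by the image of the Lagrangian. Evaluating triple-cup products of $W$ on $[N_\sC]-[N]=[C]\in H_3(W)$ proves (1). If a rational $2$-chain in $N$ is bounded by a knot in $E$, then the boundary of its part in $C'$ lies in the Lagrangian. This part can thus be replaced by a chain in $C''$, which proves (2).
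\end{proof}

\subsection{Statement of the formulas}

\begin{theorem}\label{th:general}
Let $\tau$ be a bottom-top tangle in a $\Q$-homology cube $B$, and let $\sC=(\sC_1,\dots,\sC_r)$ be a family of $\Q$-LP pairs with the $C'_i$ disjointly embedded in $\inte(B)\setminus\tau$. Then
\begin{equation}\label{eq:general}
\sum_{I\subset\{1,\dots,r\}}(-1)^{|I|}\,Z(B_{\sC_I},\tau)=e^{\Lk_B(\tau)/2}\;\rho_\sC\,\Gamma_{\ell}\big(\mu(\sC)\big)+O(r+1),
\end{equation}
where $\ell:=\ell_{\hat B}(\sC)$ and $\rho_\sC$ changes colors by the maps $H_1(C'_i)\to H_1(B\setminus\tau)=\Q^\tau$.
\end{theorem}

To obtain \eqref{eq:main}, let $B$ be the complement in $S$ of a small ball and let $\tau$ be empty. Then $\rho_\sC$ retains only the diagrams without legs.

\section{Proof of the splitting formulas}\label{sec:proof}

\subsection{The ``Y'' part of the Kontsevich--LMO invariant}

We start from one example. The closure of the pure braid
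$$
\beta:=\sigma_1^2\sigma_2^2\sigma_1^{-2}\sigma_2^{-2}=(\sigma_1\sigma_2^{-1})^3
$$
is the $0$-framed Borromean link. Surgery on it gives the torus $T^3$, and the meridians form a basis of $H_1(T^3;\Z)$. On the other hand, $Z(\sigma_1^2)$ and $Z(\sigma_2^2)$ begin with $1+t_{12}$ and $1+t_{23}$, where $t_{ij}$ is a chord between the strands $i$ and $j$. So $Z(\beta)$ begins with $1+[t_{12},t_{23}]$, and this commutator is a tripod by STU. Coloring each strand by its meridian, we get
\begin{equation}\label{eq:Borromean}
y(\beta)=m_1\wedge m_2\wedge m_3=-\mu(T^3).
\end{equation}
The signs are checked in Appendix \ref{app:sign}. They play no role in \eqref{eq:main}: with the opposite relative sign, the proof below would give $(-1)^r\mu(\sC)$ in place of $\mu(\sC)$, and the $3r$ legs cannot all be paired when $r$ is odd.

A \emph{Borromean move}, or $\Delta$-move, inserts $\beta^{\pm1}$ into three parallel strands with arbitrary orientations. It preserves linking numbers and framings. Conversely, two string links with the same pairwise linking numbers are related by such moves \cite[Theorem C]{NS}; for links, this is due to Matveev \cite{Mat} and Murakami \& Nakanishi \cite{MN}. A top tangle becomes a string link when its terminal points are slid to the bottom face. Hence \emph{two top tangles in the standard cube with the same linking matrix are related by Borromean moves}.

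\begin{lemma}\label{lem:Y}
Let $\gamma$ be any top tangle in a $\Q$-homology cube $B$, and let $N$ be obtained from $\hat B$ by surgery on $\hat\gamma$. The map $\Q^\gamma\to H_1(N)$, $a\mapsto[m_a]$, sends $y(B,\gamma)$ to $-\mu(N)$.
\end{lemma}

\begin{proof}
Assume first that $B$ is the standard cube, and let $A$ be the linking matrix of $\gamma$. The meridians identify $H_1(N)$ with $\Coker A$, and we must prove the vanishing of
$$
\delta(\gamma):=y(\gamma)+\mu(N)\ \in\Lambda^3\Coker A.
$$

Insert $\beta$ into three strands of $\gamma$. Let $a,b,c\in\Q^\gamma$ be their components, each taken with a minus sign if the strand runs against the braid. By (Z1), (Z3), \eqref{eq:PBW} and \eqref{eq:Borromean}, $Z(\gamma)$ changes by $e^{A/2}(a\wedge b\wedge c)+O(2)$, so $y(\gamma)$ changes by $a\wedge b\wedge c$. In $N$, the move replaces the exterior of the trivial braid by the exterior of $\beta$. This is a $\Q$-LP surgery, because both braids have zero linking matrix. Its total manifold is the result $T^3$ of surgery on the closure of $\beta$. By Lemma \ref{lem:homology} and \eqref{eq:Borromean}, $\mu(N)$ changes by $-a\wedge b\wedge c$. Thus $\delta(\gamma)$ is invariant under Borromean moves, and \emph{it depends only on $A$}.

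Now reverse all the arcs of $\gamma$, add a crossing at each pair of endpoints to restore the pattern $(+-)$, and correct the framings. We get a top tangle $\gamma^*$ whose closure is $\hat\gamma$ with all orientations reversed. The matrix $A$ and the manifold $N$ are unchanged, but the identification $\Coker A\simeq H_1(N)$ is negated. So the trivector $\mu(N)\in\Lambda^3\Coker A$ changes sign. By (Z3), the reversal also negates $y(\gamma)$. The added crossings and framings do not affect $y$: by (Z4) they contribute only chords with both ends on one arc, and any tripod arising from such a chord has two legs of the same color, hence vanishes. Therefore $\delta(\gamma)=\delta(\gamma^*)=-\delta(\gamma)$, and $\delta(\gamma)=0$.

In general, present $(B,\gamma)$ by surgery on a link $L$ in the standard cube. Pulling the base points of $L$ to the top face opens $L\cup\gamma$ into a top tangle $\lambda\cup\gamma$ in the standard cube, which defines the same manifold $N$. By (Z4), $Z(L^\nu\cup\gamma)=Z(\lambda\cup\gamma)+O(2)$. Since $\Gamma_q$ fixes a single tripod, \eqref{eq:Gauss} and \eqref{eq:surgery} give $y(B,\gamma)=\rho\,y(\lambda\cup\gamma)$. By \eqref{eq:meaning}, $\rho$ does not change classes in $H_1(N)$, so the first case applies.
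\end{proof}

\subsection{From $\Q$-LP pairs to tangles}\label{subsec:tangles}

Let $\sC=(C',C'')$ be a $\Q$-LP pair whose boundary has genus $g$. The exterior $H$ of the trivial top tangle with $g$ arcs in the standard cube is a handlebody. As in \cite{Mas}, we identify the oriented surfaces $\partial H$ and $\partial C'$ so that the Lagrangians match. This is possible because the integral points of a Lagrangian are spanned by half of a symplectic basis of $H_1(\partial C';\Z)$, and every symplectic isomorphism is induced by a homeomorphism \cite[Chapter 6]{FM}.

Replacing $H$ by $C'$ and by $C''$ gives two top tangles $(B',\gamma')$ and $(B'',\gamma'')$. By Lemma \ref{lem:homology}, applied in $S^3$, they lie in $\Q$-homology cubes and have zero linking matrix. Their meridians form a basis of $H_1(H)=H_1(C')=H_1(C)$, so we may view $Z':=Z(B',\gamma')$ and $Z'':=Z(B'',\gamma'')$ in $\A(H_1(C))$. We now recover the main lemma of \cite[\S4.3]{Mas}.

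\begin{lemma}\label{lem:difference}
Both $Z'$ and $Z''$ are $1+O(1)$, and $Z'-Z''=\mu(C)+O(2)$.
\end{lemma}

\begin{proof}
Let $N'$ and $N''=N'_\sC$ be obtained by surgery on $\hat\gamma'$ and $\hat\gamma''$. As the linking matrices vanish, there is no strut factor in (Z2), and the meridians form bases of $H_1(N')$ and $H_1(N'')$. Lemmas \ref{lem:Y} and \ref{lem:homology} then give
\[
y(B',\gamma')-y(B'',\gamma'')=\mu(N'')-\mu(N')=\mu(C).\qedhere
\]
\end{proof}

\subsection{A common surgery presentation}

Let $B$, $\tau$ and $\sC_1,\dots,\sC_r$ be as in Theorem \ref{th:general}, and apply \S\ref{subsec:tangles} to each $\sC_i$. Write $(B_i^I,\gamma_i^I)$ for $(B''_i,\gamma''_i)$ if $i\in I$ and for $(B'_i,\gamma'_i)$ otherwise. The next lemma is an instance of the familiar description of gluing by surgery, which also underlies the composition of cobordisms in \cite[\S2]{CHM}.

\begin{lemma}\label{lem:presentation}
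There is a tangle $T$ in the standard cube such that, for every $I$, the pair $(B_{\sC_I},\tau)$ is obtained by surgery on the closed components of
\begin{equation}\label{eq:presentation}
\big((B_1^I,\gamma_1^I)\otimes\cdots\otimes(B_r^I,\gamma_r^I)\otimes\Id\big)\circ T,
\end{equation}
where $\Id$ consists of vertical strands leading to the bottom endpoints of $\tau$. The arcs of the $\gamma_i^I$ lie on distinct closed components, and the exterior of $\gamma_i^I$ in $B_i^I$ becomes the given copy of $C'_i$ or $C''_i$. The linking matrix of \eqref{eq:presentation} does not depend on $I$.
\end{lemma}

\begin{proof}
Let $B^0$ be obtained from $B$ by replacing each $C'_i$ with the corresponding handlebody $H_i$. Recall that $H_i$ is a cube from which some tubes have been removed, each leaving an annulus $R\subset\partial H_i$. Thicken each $R$ outwards to a thin solid torus $R\times[0,1]\subset B^0\setminus\tau$. Perform the integral surgery on this solid torus that makes the core of $R$ a meridian. In the new solid torus $D^2\times S^1$, the annulus $R$ is the lateral boundary of a tube $D^2\times(\text{arc})$. These tubes complete $H_i$ to a cube $D_i$, which meets the cores of the new solid tori in the trivial top tangle $\gamma_i^0$.

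By the Lickorish--Wallace theorem \cite{Lic}, a second integral surgery turns the ambient manifold into the standard cube. Its link can be pushed off $\tau$, the $D_i$ and the new solid tori, since these lie in a regular neighborhood of a graph. Let $J$ consist of the cores of all solid tori glued in by the two surgeries, framed so that surgery on $J$ gives back $(B^0,\tau)$. Orient $J$, and slide its framing twists out of the $D_i$, so that $J\cap D_i=\gamma_i^0$ as framed oriented tangles. An isotopy dragging $D_1,\dots,D_r$ to a row at the bottom left of the cube now puts $J\cup\tau$ in the form
$$
(\gamma_1^0\otimes\cdots\otimes\gamma_r^0\otimes\Id)\circ T.
$$

The $H_i$ lie in the exterior of $J\cup\tau$, so replacing them by $C'_i$ or $C''_i$ commutes with surgery on $J$. This gives \eqref{eq:presentation}. These replacements are $\Q$-LP surgeries, so they preserve the linking matrix by Lemma \ref{lem:homology}.
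\end{proof}

\subsection{Proof of Theorem \ref{th:general}}

Let $J\sqcup\tau$ be the set of components of \eqref{eq:presentation}, and let $A$ be its linking matrix. Put the base points of $J$ and the factors $\nu$ in $T$, and call $t$ the resulting value of $Z(T)$. By (Z1) and (Z2), the integrand in the surgery formula \eqref{eq:surgery} for $Z(B_{\sC_I},\tau)$ is
$$
\big(Z(B_1^I,\gamma_1^I)\otimes\cdots\otimes Z(B_r^I,\gamma_r^I)\otimes\Id\big)\circ t=e^{A/2}P_I,
$$
where $P_I=1+O(1)$ has no strut. By \eqref{eq:PBW} and Lemma \ref{lem:difference}, $t$ therefore becomes $e^{A/2}+O(1)$ when its legs are colored by $J\sqcup\tau$. The same two facts give
\begin{align*}
e^{A/2}\sum_I(-1)^{|I|}P_I&=\big((Z'_1-Z''_1)\otimes\cdots\otimes(Z'_r-Z''_r)\otimes\Id\big)\circ t\\
&=e^{A/2}\,\mu(C_1)\cdots\mu(C_r)+O(r+1).
\end{align*}
Here a component of $J$ passing through $\gamma'_i$ stands for the class of its meridian in $H_1(C'_i)$. Thus $\sum_I(-1)^{|I|}P_I=\mu(\sC)+O(r+1)$.

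Since $A$ does not depend on $I$, neither does the linear operation \eqref{eq:Gauss}, nor the factor $U_+^{-\sigma_+}U_-^{-\sigma_-}=1+O(2)$. Integrating along $J$, we obtain
$$
\sum_I(-1)^{|I|}\,Z(B_{\sC_I},\tau)=e^{A'/2}\;\rho\,\Gamma_q\big(\mu(\sC)\big)+O(r+1).
$$
Finally, apply \eqref{eq:meaning} to the presentation with $I=\varnothing$. It says that $A'=\Lk_B(\tau)$, that $\rho=\rho_\sC$ on each $H_1(C'_i)$, and that $q=\ell$ on $H_1(C'_i)\times H_1(C'_j)$ for $i\neq j$. The pairs with $i=j$ contribute zero by AS. This proves \eqref{eq:general}, and hence \eqref{eq:main}.\qed

\appendix

\section{The sign of the Borromean example}\label{app:sign}

We check \eqref{eq:Borromean}, reading the word $\beta$ along the orientation of the strands.

In the usual STU relation, two consecutive legs in the order $u,v$, minus the same legs in the order $v,u$, give a vertex with cyclic order $(s,v,u)$, where $s$ is the new leg. Applied on the second strand, it gives $[t_{12},t_{23}]=m_2\wedge m_3\wedge m_1$. This is the first equality.

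The second component of the closure of $\beta$ represents $m_1m_3m_1^{-1}m_3^{-1}$ in the complement of the other two, where it bounds a surface $F$ of genus one. If $a,b$ are standard generators of $\pi_1(F)$ with $a\cdot b=1$, then $\partial F=bab^{-1}a^{-1}$, so $a\wedge b=m_3\wedge m_1$ in the homology of that complement. The capped-off surface is dual to $m_2^*$ in $T^3$, whence $\int_{T^3}m_2^*\wedge m_3^*\wedge m_1^*=1$. As in \cite{Mas}, we use Bredon's sign convention \cite{Bre}, for which the cup product of three classes of degree one evaluates to minus the integral of their exterior product. This gives the second equality.

\section{Generalized splitting formulas for the LMO functor}\label{app:functor}

We recall the definitions from \cite[\S\S2, 4]{CHM}. A \emph{$\Q$-Lagrangian cobordism} $M$ is the exterior of a bottom-top tangle $\tau$ in a $\Q$-homology cube $B$ whose top arcs have zero linking matrix. The value $\widetilde Z(M)$ of the LMO functor is the composite of $Z(B,\tau)$ with a fixed series $\mathsf T$. This composition glues legs, so it is bilinear and adds i-degrees, and $\mathsf T$ differs from its identity element by $O(1)$. Hence \eqref{eq:general} also holds for $\widetilde Z$. Writing $\widetilde Z=e^{\Lk_B(\tau)/2}\,\widetilde Z^Y$, we get
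\begin{equation}\label{eq:functor}
\sum_I(-1)^{|I|}\,\widetilde Z^Y(M_{\sC_I})=\rho_\sC\,\Gamma_\ell\big(\mu(\sC)\big)+O(r+1).
\end{equation}

The most general statement of \cite[\S3]{Mas} depends on an isotropic complement $\bE\subset H_1(\partial M)$ to the Lagrangian $\bL$ of $M$. Let $p$ be the projection onto $\bE$ along $\bL$. Let $\bF\simeq\Q^\tau\simeq H_1(M)$ be the isotropic complement spanned by the meridians of $\tau$. The intersection number $\vartheta(x,x'):=(x'-px')\cdot px$ defines a symmetric form on $\bF$, and one sets
$$
Z^{\bE}:=p\,\Gamma_\vartheta\,\widetilde Z^Y\in\A(\bE).
$$
For disjoint knots $K,K'\subset M$, set $\Lk^{\bE}(K,K'):=K\cdot D$, where $D$ is a rational $2$-chain such that $\partial D-K'$ is a cycle in $\partial M$ with class in $\bE$. Define $\ell^{\bE}$ like $\ell$, using $\Lk^{\bE}$.

\begin{corollary}[Massuyeau]
For any family $\sC$ of $r$ $\Q$-LP pairs with the $C'_i$ disjointly embedded in $\inte(M)$,
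$$
\sum_I(-1)^{|I|}\,Z^{\bE}(M_{\sC_I})=p\,\rho_\sC\,\Gamma_{\ell^{\bE}}\big(\mu(\sC)\big)+O(r+1).
$$
\end{corollary}

\begin{proof}
We pass from $\bF$ to $\bE$ as in \cite[\S4.1]{Mas}. The meridians bound disks outside $M$, so $\Lk^{\bF}$ is the linking number in $\hat B$. Let $x,x'\in\bF$ be the classes of $K,K'$. A chain computing $\Lk^{\bE}(K,K')$ is obtained from one computing $\Lk^{\bF}(K,K')$ by adding a relative cycle $D_0$ with $[\partial D_0]=x'-px'\in\bL$. Since $\bL$ is isotropic,
$$
\Lk^{\bE}(K,K')-\Lk^{\bF}(K,K')=K\cdot D_0=(x'-px')\cdot x=\vartheta(x,x').
$$
So $\ell^{\bE}=\ell+\vartheta\circ(\rho_\sC\times\rho_\sC)$ on legs of distinct tripods. Gluing some legs with one form and then with another amounts to gluing with their sum. It therefore suffices to apply $p\,\Gamma_\vartheta$ to \eqref{eq:functor}.
\end{proof}

\end{document}
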